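\documentclass{lmcs}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}

\newcommand{\DCraig}{\mathrm{DCraig}}
\newcommand{\InCon}{\mathrm{InCon}}
\newcommand{\Craig}{\mathrm{Craig}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\wK}{\mathsf{wK4}}
\newcommand{\up}[1]{#1^{\uparrow}}

\title{The Density of Craig Interpolants in Modal Logic: Convergence and Its Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontchakov, Kuijer and Wolter asked whether, in every quasi-normal modal logic, the proportion of inconsistent pairs of formulas with a Craig interpolant tends to $1$ as the number $m$ of non-shared variables grows. We show that, for formulas of modal depth at most $d$, this is so if and only if $d\le1$. We also construct a locally tabular normal logic in which the proportion, taken over all formulas, tends to $0$. In the positive direction, we prove convergence to $1$ for every locally tabular extension of weak $\mathsf{K4}$, with an error of the optimal order $2^{-2^m}$ and a constant independent of the logic. The same order of error is obtained at every depth for $\mathsf{K4.3}$ and all normal extensions of $\mathsf{S4.3}$. Finally, we show that the density after existential quantification does not tend to $1$ in the logic of partial orders of depth at most three.
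\end{abstract}

\section{Introduction}

A logic has Craig interpolation if a contradiction between two formulas can always be explained in their common vocabulary: whenever $\varphi\wedge\psi$ is inconsistent, some formula in the shared variables follows from $\varphi$ and contradicts $\psi$. Many modal logics lack this property. Kontchakov, Kuijer and Wolter~\cite{KKW} recently proposed to measure the extent of the failure. Take formulas $\varphi,\psi$ of modal depth at most $d$, with $n$ shared variables and $m$ further variables each, and count them up to equivalence. The density $\DCraig^d_{n,m}$ is the proportion of inconsistent pairs that have an interpolant. In a locally tabular logic no depth bound is needed, and the density is written $\DCraig_{n,m}$.

Let $n$ be fixed and $m\to\infty$. It is proved in~\cite{KKW} that the analogous density of uniform interpolants tends to $1$ in every quasi-normal logic. For Craig interpolants, convergence to $1$ is proved for locally tabular logics with the bounded intra-cell incompatibility property (BICIP). These include the tabular logics and the logics $\Grz_{[\Delta]}$ of partial orders of depth at most $\Delta$. A separate computation deals with the difference logic $\Diff$. The first open problem of that paper concerns the general case:
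\begin{quote}
\emph{Does the density of Craig interpolants tend to $1$ in every quasi-normal modal logic?}
\end{quote}

We answer this question at every depth. For $d\le1$ the answer is positive (Theorem~\ref{thm:one}). For each $d\ge2$, there is a normal logic with
\[
\lim_{m\to\infty}\DCraig^d_{n,m}=0\qquad\text{for all }n\ge0
\]
(Theorem~\ref{thm:two}). Local tabularity does not restore convergence to $1$: we construct a locally tabular normal logic with $\DCraig_{n,m}\to0$ for all $n$ (Theorem~\ref{thm:lt}). In these logics almost every formula has a uniform interpolant, yet almost no inconsistent pair has a Craig interpolant. Both constructions use a large family of frames such that each valuation either identifies the frame or loses much of the information about it.

We then show that this cannot happen in locally tabular logics above $\wK=\mathsf K\oplus(\Diamond\Diamond p\to p\vee\Diamond p)$, the logic of weakly transitive frames. Every such logic satisfies
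\[
\DCraig_{n,m}\ \ge\ 1-c_n\,2^{-2^m},
\]
where $c_n$ depends on $n$ alone (Theorem~\ref{thm:wk4}). This covers all transitive logics of finite depth as well as $\Diff$, and hence both case studies of~\cite{KKW}. The example of $\Diff$ shows that the order of the error cannot be improved.

Two further results concern logics singled out in the open problems of~\cite{KKW}. For logics of finite linear frames, such as $\mathsf{K4.3}$ and $\mathsf{S4.3}$, the density tends to $1$ at every depth (Theorem~\ref{thm:linear}). For $\Grz_{[3]}$, the density $\DCraig^\Pi_{n,m}$ after existential quantification stays bounded away from $1$ if $n\ge1$ (Theorem~\ref{thm:grz}). Table~\ref{tab} compares our results with what was known.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
\textbf{logic} & \textbf{density} & \textbf{in \cite{KKW}} & \textbf{here}\\
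\midrule
quasi-normal, $d\le1$ & $\DCraig^d_{n,m}$ & open & $\to1$\\
quasi-normal, $d\ge2$ & $\DCraig^d_{n,m}$ & open & can tend to $0$\\
locally tabular & $\DCraig_{n,m}$ & $\to1$ under BICIP & can tend to $0$\\
locally tabular, $\supseteq\wK$ & $\DCraig_{n,m}$ & $\to1$ for BICIP, $\Diff$ & $\to1$\\
$\mathsf{K4.3}$, $\mathsf{S4.3}$ & $\DCraig^d_{n,m}$ & open & $\to1$\\
$\Grz_{[3]}$, $n\ge1$ & $\DCraig^\Pi_{n,m}$ & $\liminf>0$ & $\limsup\le4/9$\\
\bottomrule
\end{tabular}
\caption{Craig interpolation densities for fixed $n$ and $m\to\infty$. In the last column, convergence to $1$ always has error $O(2^{-2^m})$.}
\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Interpolant existence.}
We know of no work on interpolant densities other than~\cite{KKW}, from which we take the framework of atoms, cells and shadows. Whether a given pair has an interpolant is studied as a decision problem by Kurucz, Wolter and Zakharyaschev, for $\wK$ and $\Diff$ in~\cite{KWZ1} and above $\mathsf{K4.3}$ in~\cite{KWZ2}.

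\paragraph{Counting methods.}
Inconsistent pairs are the independent sets of a bipartite graph. Our upper bound on their number follows the idea of graph containers, due to Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}: a short record of an exploration confines an independent set to a small region. See~\cite{Park} for a survey. Lemma~\ref{lem:orbits} is a support argument of the kind used by Blass, Gurevich and Shelah~\cite{BGS}.

\paragraph{Elementary p-morphisms.}
The decomposition of p-morphisms into elementary steps goes back to de Jongh and Troelstra~\cite{dJT} for partial orders; for transitive frames, see Bellissima and Cittadini~\cite{BC}. Lemma~\ref{lem:ext} is the weakly transitive form of this idea, and we claim no novelty for it.

\section{Preliminaries}

We recall the setting of~\cite{KKW}; for background, see~\cite{CZ}. A quasi-normal logic is the set $L=\Log(\mathcal K)$ of formulas valid at the distinguished worlds of a class $\mathcal K$ of pointed general frames. If $\mathcal K$ contains its frames with all choices of distinguished world, then $L$ is normal. Worlds not reachable from the distinguished world may be discarded, and we call the latter the \emph{root}. We say that $x$ \emph{sees} $y$ if $xRy$.

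Fix disjoint signatures $\sigma,\rho,\rho'$ with $|\sigma|=n$ and $|\rho|=|\rho'|=m$, and put
\[
N=2^n,\qquad M=2^m,\qquad [M]=\{1,\dots,M\}.
\]
Constants implicit in $O(\cdot)$ depend only on $n$ and the depth bound, if there is one. Truth assignments to $\sigma$ and $\rho$ are called \emph{$\sigma$-colours} and \emph{$\rho$-colours}; we identify the latter with the elements of $[M]$. A \emph{colouring} of a $\sigma$-model is a valuation of $\rho$, regarded as a map from worlds to $[M]$. The \emph{colour} of a world is then the pair of its $\sigma$-colour and its $\rho$-colour.

The \emph{$0$-type} of a world is its colour. Its \emph{$(j+1)$-type} is the pair consisting of its colour and the set of $j$-types that it sees. Given $L$ and $d$, an \emph{atom} is a $d$-type realised at the root of a model on a pointed frame for $L$. Up to equivalence, the formulas of depth at most $d$ over $\sigma\cup\rho$ correspond to the sets $D$ of atoms. We write $\Phi(D)$ for the formula defining $D$, and $\Phi(D')$ for its copy over $\sigma\cup\rho'$.

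A pair $(D_1,D_2)$ is \emph{inconsistent} if $\Phi(D_1)\wedge\Phi(D_2')$ is $L$-inconsistent. An \emph{interpolant} for it is a $\sigma$-formula, of any depth, that follows from $\Phi(D_1)$ and contradicts $\Phi(D_2')$. Two atoms are \emph{compatible} if they are realised by two colourings of one pointed $\sigma$-model on a frame for $L$. Thus $(D_1,D_2)$ is inconsistent iff no member of $D_1$ is compatible with a member of $D_2$. Being an atom and being compatible both amount to the $L$-consistency of a formula, so they can be tested on any class $\mathcal K$ with $L=\Log(\mathcal K)$.

A \emph{cell} is a maximal set of atoms that agree on the $\sigma$-formulas of depth at most $d$. The number of cells does not depend on $m$. For a cell $C$, let $\InCon_C$ be the set of inconsistent pairs of subsets of $C$, let $\Craig_C$ consist of those with an interpolant, and put $\DCraig_C=|\Craig_C|/|\InCon_C|$. The cell reduction principle~\cite[Section~6]{KKW} states that $\DCraig^d_{n,m}=\prod_C\DCraig_C$. Consequently,
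\begin{equation}\label{eq:cells}
1-\sum_C(1-\DCraig_C)\ \le\ \DCraig^d_{n,m}\ \le\ \min_C\DCraig_C.
\end{equation}

A pair is \emph{trivial} if one of its sides is empty. A cell $C$ has $2^{|C|+1}-1$ trivial pairs, and they all have interpolants. Call $C$ \emph{inseparable} if its atoms can all be realised in pointed models satisfying the same $\sigma$-formulas. In an inseparable cell only the trivial pairs have interpolants.

\subsection{Shadows}

A logic is \emph{locally tabular} if it has finitely many non-equivalent formulas over each finite signature. For such logics, the above also applies without a depth bound, with the \emph{type} of a world being the set of all $(\sigma\cup\rho)$-formulas true at it. Every cell is then inseparable.

A finite model is \emph{extensional} if no two distinct worlds are bisimilar. By~\cite[Section~2.1]{KKW}, the atoms of a locally tabular $L$ correspond to the isomorphism types of finite rooted extensional $(\sigma\cup\rho)$-models on frames for $L$, their \emph{standard models}. A rooted model on a frame for $L$ realises an atom iff it maps p-morphically onto the standard model. The \emph{shadow} $\sh(\mathcal M)$ of an atom $\mathcal M$ is the $\sigma$-reduct of its standard model, taken up to isomorphism. For pointed $\sigma$-models, write $K'\preceq K$ if $K'$ is a p-morphic image of $K$. Since colourings can be pulled back along p-morphisms, every rooted $\sigma$-model $K$ on a Kripke frame for $L$ satisfies
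\begin{equation}\label{eq:shadow}
\text{some colouring of $K$ realises $\mathcal M$}\quad\Longleftrightarrow\quad\sh(\mathcal M)\preceq K.
\end{equation}

\section{Counting Inconsistent Pairs}

We give two criteria in terms of the compatibility graph of a cell. By the first, the density is small if deleting a few atoms splits this graph into many parts.

\begin{lem}[separator lemma]\label{lem:sep}
Let $C$ be an inseparable cell and $S,A_1,\dots,A_t$ pairwise disjoint subsets of $C$, with all $A_i$ non-empty. Suppose that every atom compatible with a member of $A_i$ belongs to $A_i\cup S$. Then $\DCraig_C\le2^{|S|+1}(2/3)^t$.
\end{lem}

\begin{proof}
For each $i$, choose a trivial pair of subsets of $A_i$. There are $2^{|A_i|+1}-1\ge\frac32\,2^{|A_i|}$ choices. Take the componentwise union of these pairs, and add to the first side any subset of $C\setminus(S\cup\bigcup_iA_i)$. The resulting pairs are distinct and inconsistent. Hence $|\InCon_C|\ge(3/2)^t\,2^{|C|-|S|}$, whereas $|\Craig_C|<2^{|C|+1}$.
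\end{proof}

By the second, the density is close to $1$ if every atom can be approached in steps that offer few choices.

\begin{defi}[block graph]\label{def:block}
A \emph{block graph} for a cell $C$ is a partition of $C$ into \emph{blocks}, together with a directed graph on the blocks and an \emph{initial block} $B_0$, such that
\begin{enumerate}[label=(b\arabic*)]
\item for each $\mathcal M\in C$, there is a directed path from $B_0$ to the block of $\mathcal M$ such that $\mathcal M$ is compatible with every atom in every block of the path;
\item the out-degree $\deg B$ of each block $B$ is at most $|B|/2$.
\end{enumerate}
\end{defi}

\begin{lem}[exploration lemma]\label{lem:explore}
If $C$ has a block graph with initial block $B_0$, then
\[
1-\DCraig_C\ \le\ 3^{\deg B_0}\,2^{-|B_0|}.
\]
\end{lem}

\begin{proof}
Fix a path as in (b1) for every atom, and let $(D_1,D_2)$ be a non-trivial inconsistent pair. Atoms in the same block are compatible, so no block meets both sides. Label a block $i$ if it meets $D_i$, and $0$ if it meets neither side. The label of $B_0$ is $0$, since its atoms are compatible with all atoms in $C$.

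We explore the labels, knowing at first only that of $B_0$. As long as some block of unknown label is an out-neighbour of a block known to have label $0$, we ask for the label of the first such block in a fixed order. Let $\omega\in\{0,1,2\}^*$ be the sequence of answers. It determines the whole run, including the set $\mathcal Z_\omega$ of blocks finally known to have label $0$. We have
\[
|\omega|\le\sum_{B\in\mathcal Z_\omega}\deg B
\qquad\text{and}\qquad
\sum_\omega3^{-|\omega|}\le1,
\]
the latter by Kraft's inequality, as no possible $\omega$ is a proper prefix of another.

Let $\mathcal M\in D_i$. Its path starts in $\mathcal Z_\omega$ and ends outside it. The first block outside $\mathcal Z_\omega$ was asked about and has a non-zero label. This label is $i$, because $\mathcal M$ is compatible with all atoms in the block. Thus $\omega$ and $D_1\cup D_2$ determine the pair. Since $D_1\cup D_2$ avoids the blocks in $\mathcal Z_\omega$, the number of pairs giving rise to $\omega$ is at most
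\[
2^{|C|}\prod_{B\in\mathcal Z_\omega}2^{-|B|}
\ \le\ 2^{|C|}3^{-|\omega|}\prod_{B\in\mathcal Z_\omega}3^{\deg B}2^{-|B|}
\ \le\ 2^{|C|}3^{-|\omega|}\cdot3^{\deg B_0}2^{-|B_0|},
\]
where the last step uses (b2). Now sum over $\omega$ and divide by $|\InCon_C|\ge2^{|C|}$.
\end{proof}

\section{Density at Bounded Modal Depth}

In this section, we determine the depths at which the density tends to $1$ in all logics.

\subsection{Asymptotics for $d\le1$}

\begin{thm}\label{thm:one}
If $d\le1$, then every quasi-normal logic satisfies $1-\DCraig^d_{n,m}=O(2^{-2^m})$.
\end{thm}

\begin{proof}
For $d=0$, any two atoms in a cell are compatible, and the density is $1$. Let $d=1$. A cell $C$ fixes the $\sigma$-colour $s_0$ of the root and the set $\Sigma$ of $\sigma$-colours that it sees. An atom in $C$ adds the $\rho$-colour $r_0$ of the root and, for each $s\in\Sigma$, the non-empty set $\Gamma_s$ of all $r$ such that the root sees $(s,r)$. Call the atom \emph{detached} if $s_0\in\Sigma$ and $r_0\notin\Gamma_{s_0}$.

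As blocks, take the orbits under permutations of $[M]$ applied separately for each $\sigma$-colour. A block is determined by the numbers $|\Gamma_s|$ and by whether its atoms are detached. It has at least $M$ elements, since $r_0$ can take any value. Let $B_0$ be the non-detached block with all $|\Gamma_s|=1$.

Replacing a colour $(s,r)$ everywhere by $(s,r')$ is a Boolean operation on the valuation, and so is available in every general frame. One such replacement makes a detached atom non-detached without changing the $\Gamma_s$. For a non-detached atom outside $B_0$, one such replacement decreases some $|\Gamma_s|$ by one and leaves the atom non-detached. In both cases, draw an edge from the new block to the old one. Then (b1) holds and all out-degrees are at most $N+1$. For $M\ge2N+2$, Lemma~\ref{lem:explore} gives $1-\DCraig_C\le3^{N+1}2^{-M}$, and \eqref{eq:cells} applies.
\end{proof}

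\subsection{Asymptotics for $d\ge2$}

Fix $d\ge2$. We use frames whose worlds are, essentially, their own $1$-types.

\begin{defi}[pattern]
A \emph{pattern of order $m\ge2$} is a set $W$ of pairs $(i,\Gamma)$, with $i\in[M]$ and $\emptyset\ne\Gamma\subsetneq[M]$, that contains all such pairs with $|\Gamma|\le m$ and none with $|\Gamma|=m+1$. Its \emph{$i$th column} consists of its pairs with first component $i$. The frame $\mathfrak F_W$ has worlds $W\cup\{v_2,\dots,v_d\}$, where
\begin{itemize}
\item $(i,\Gamma)$ sees exactly the worlds in the columns with index in $\Gamma$;
\item $v_2$ sees exactly the worlds in $W$;
\item $v_j$ sees only $v_{j-1}$, for $3\le j\le d$.
\end{itemize}
Let $L_d$ be the normal logic of the frames $\mathfrak F_W$, for patterns $W$ of all orders.
\end{defi}

These frames are serial. Hence the atoms in which all variables of $\sigma$ hold up to distance $d$ from the root form a single cell $C$. In a model of such an atom, we can make $\sigma$ true everywhere without changing the atom. It follows that $C$ is inseparable, and that we may ignore $\sigma$ when realising atoms of $C$ or testing their compatibility.

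Fix $m$. All colourings below take values in $[M]$, whatever the order of the frame. For $W$ of order $m$, call a colouring of $\mathfrak F_W$ \emph{exact} if, for some permutation $\pi$ of $[M]$, the whole $i$th column receives $\pi(i)$, for each $i$. The set of $1$-types realised in $W$ is then the pattern $\pi W$. For each $\Sym(M)$-orbit $\mathcal O$ of patterns of order $m$, let $A_{\mathcal O}$ be the set of atoms realised at $v_d$ by exact colourings of frames $\mathfrak F_W$ with $W\in\mathcal O$. Let $S$ be the set of atoms realised at $v_d$ by non-exact colourings of frames of order $m$.

\begin{lem}[exact colourings identify the frame]\label{lem:exact}
Suppose that a colouring of $\mathfrak F_{W'}$, with $W'$ of order $m'$, realises a member of $A_{\mathcal O}$ at a world $w$. Then $m'=m$, $W'\in\mathcal O$, $w=v_d$, and the colouring is exact.
\end{lem}

\begin{proof}
A path of length $d-2$ leads from $w$ to a world $u$ such that the $1$-types seen by $u$ form a pattern $W\in\mathcal O$. As $u$ has several successors, it lies in $W'\cup\{v_2\}$, and its successors form a non-empty union of columns.

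For each $r\in[M]$ we have $(1,\{r\})\in W$. So some world of $W'$ sees only the colour $r$, and some column is coloured entirely with $r$. This gives $M$ monochromatic columns of distinct colours, whence $m'\ge m$. Suppose $m'>m$, and let $\Gamma$ consist of the indices of $m+1$ of these columns. Then $(i,\Gamma)\in W'$ for all $i$, so $u$ sees a world that sees exactly $m+1$ colours. This contradicts the definition of $W$.

Thus $m'=m$ and the colouring is exact. Since $u$ sees all colours, it sees all columns, and so $u=v_2$. It follows that $w=v_d$ and that $W$ is a permuted copy of $W'$.
\end{proof}

\begin{lem}\label{lem:nonexact}
$|S|\le M^{d-1}\,2^{M^2}\,2^{\frac34M2^M}$.
\end{lem}

\begin{proof}
For a non-exact colouring, let $\gamma_i\subseteq[M]$ be the set of colours in the $i$th column. These sets have at most $\frac342^M$ distinct unions. This is a known fact about Boolean row spaces (cf.~\cite{Kon}), with the following short proof. If some $|\gamma_i|\ge2$, then at most $2^{M-2}$ unions contain $\gamma_i$, and at most $2^{M-1}$ are formed without it. Otherwise the $\gamma_i$ are singletons, two of them coincide, and there are at most $2^{M-1}$ unions.

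Each $1$-type in $W$ consists of a colour and such a union. So the atom at $v_d$ is determined by the colours of $v_2,\dots,v_d$, the sets $\gamma_i$, and a subset of a set of size at most $\frac34M2^M$.
\end{proof}

\begin{thm}\label{thm:two}
For all $d\ge2$ and $n\ge0$, the logic $L_d$ satisfies $\lim\limits_{m\to\infty}\DCraig^d_{n,m}=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:exact}, the sets $A_{\mathcal O}$ are disjoint from each other and from $S$. Moreover, an atom compatible with a member of $A_{\mathcal O}$ is realised at $v_d$ in some $\mathfrak F_W$ with $W\in\mathcal O$, and so belongs to $A_{\mathcal O}\cup S$. A pattern involves a free choice for each of $M\sum_{j=m+2}^{M-1}\binom Mj=(1-o(1))M2^M$ pairs, and an orbit has at most $M!$ elements. So there are $t=2^{(1-o(1))M2^M}$ orbits. By Lemma~\ref{lem:nonexact}, $|S|=o(t)$. The claim follows from Lemma~\ref{lem:sep} and~\eqref{eq:cells}.
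\end{proof}

\section{A Locally Tabular Logic with Vanishing Density}

The estimate in Lemma~\ref{lem:nonexact} relies on the depth bound. To dispense with it, we build frames with a layer in which two worlds can only become equivalent if many others do so too.

For $m\ge1$, put
\[
X=\{x_1,\dots,x_M\},\qquad Z=[M]^{[M]}\times[M],\qquad z=|Z|=M^{M+1}.
\]
The sets $\{u\}\times[M]\subseteq Z$ are called \emph{cliques}.

\begin{defi}[selection]
A \emph{selection of order $m$} is a set $Y$ of non-empty proper subsets of $Z$ that contains all non-empty subsets of size at most $z/2$. The frame $\mathfrak G_Y$ has worlds $X\cup Z\cup Y\cup\{v\}$, where
\begin{itemize}
\item the worlds in $X$ see nothing;
\item $(u,i)\in Z$ sees exactly $x_i$ and all worlds in its own clique;
\item $y\in Y$ sees exactly its elements, and $v$ sees exactly the worlds in $Y$.
\end{itemize}
Let $L_*$ be the normal logic of the frames $\mathfrak G_Y$, for selections $Y$ of all orders.
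\end{defi}

In a coloured frame, the \emph{tag} of $(u,i)$ is the pair of the colours of $(u,i)$ and $x_i$. Two worlds of $Z$, possibly in different frames, are bisimilar iff they have the same tag and their cliques carry the same set of tags. Hence, over each finite signature, only finitely many types occur in the layers $X$ and $Z$ of all the frames together. The same follows for $Y$ and then for $v$. Therefore $L_*$ is locally tabular.

With $\sigma$ true everywhere, all pointed $\sigma$-models $(\mathfrak G_Y,v)$ are bisimilar. Let $C$ be the corresponding cell; as before, we ignore $\sigma$. Fix $m$, and call a colouring of a frame of order $m$ \emph{exact} if the worlds of $Z$ have pairwise distinct types. For example, giving $x_i$ the colour $i$ and $(u,i)$ the colour $u(i)$ results in an exact colouring.

\begin{lem}[gap lemma]\label{lem:gap}
Under a non-exact colouring, $Z$ realises at most $z-M$ types.
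\end{lem}

\begin{proof}
If two cliques carry the same set of tags, then they realise the same types, and the bound follows. Suppose that all cliques carry different sets. We show that the colouring is exact.

Read the colours of $(u,1),\dots,(u,M)$ as a word over $[M]$. The $M^M$ cliques have different words, so every word of length $M$ occurs. If $x_i$ and $x_j$ had the same colour for some $i\ne j$, then two distinct words related by swapping positions $i$ and $j$ would give the same set of tags. So the $x_i$ have distinct colours. Now the tag of $(u,i)$ determines $i$, and the set of tags of its clique determines $u$.
\end{proof}

\begin{thm}\label{thm:lt}
For every $n\ge0$, the locally tabular normal logic $L_*$ satisfies $\lim\limits_{m\to\infty}\DCraig_{n,m}=0$.
\end{thm}

\begin{proof}
For each $\Sym(Z)$-orbit $\mathcal O$ of selections of order $m$, let $A_{\mathcal O}$ be the set of atoms realised at $v$ by exact colourings of frames $\mathfrak G_Y$ with $Y\in\mathcal O$. Let $S$ be the set of atoms realised at $v$ by non-exact colourings of frames of order $m$.

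Take an atom realised by an exact colouring of $\mathfrak G_Y$, $Y\in\mathcal O$. Suppose that it is also realised at a world $w$ of $\mathfrak G_{Y'}$, where $Y'$ is a selection of order $m'$ over $Z'$. The four layers are distinguished by their distance from a dead end, so $w=v$. The worlds reached from $v$ in exactly two steps are those of $Z'$. Hence $Z'$ realises the same $z$ types as $Z$, and $m'\ge m$. If $m'>m$, then $z\le|Z'|/2$, and some member of $Y'$ sees all $z$ types. This is impossible, as no member of $Y$ does. Thus $m'=m$, and the second colouring is exact too. Matching worlds of equal type gives a permutation of $Z$ that maps $Y$ onto $Y'$, so $Y'\in\mathcal O$. It follows that $S$ and the sets $A_{\mathcal O}$ satisfy the hypotheses of Lemma~\ref{lem:sep}.

There are $(\frac12-o(1))2^z$ proper subsets of $Z$ of size greater than $z/2$, and an orbit has at most $z!$ elements. So there are $t=2^{(1/2-o(1))2^z}$ orbits. An atom in $S$ is determined by the colouring of $X\cup Z\cup\{v\}$ and a set of pairs, each consisting of a colour and a set of types realised in $Z$. By Lemma~\ref{lem:gap},
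\[
|S|\ \le\ M^{M+z+1}\cdot2^{M2^{z-M}}\ =\ 2^{o(2^z)}.
\]
Thus $|S|=o(t)$, and Lemma~\ref{lem:sep} and~\eqref{eq:cells} complete the proof.
\end{proof}

\section{Density in Weakly Transitive Logics}

Throughout this section, $L$ is a locally tabular quasi-normal logic containing $\wK$. Its standard models are \emph{weakly transitive}: $xRy$, $yRz$ and $x\ne z$ imply $xRz$. We construct block graphs in which a block consists of the atoms with a given shadow.

\subsection{Counting the Atoms with a Given Shadow}

In a finite weakly transitive model, a \emph{cluster} is a maximal set of mutually reachable worlds. Distinct worlds in a cluster $Q$ see each other, and each may be reflexive or irreflexive. They all see the same set $\up Q$ of worlds outside $Q$, which is upward closed. A cluster $P$ is the \emph{cap} of $Q$ if $\up Q=P\cup\up P$. A cluster has at most one cap.

\begin{lem}[extensionality criterion]\label{lem:ext}
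A finite weakly transitive model, over any signature, is extensional iff
\begin{enumerate}[label=\textup{(e\arabic*)}]
\item distinct worlds in a cluster have distinct colours;
\item every cluster with a cap contains a colour that no reflexive world of the cap has;
\item distinct clusters $Q,P$ with $\up Q=\up P$ are not isomorphic as models.
\end{enumerate}
\end{lem}

\begin{proof}
Each violation yields a non-injective p-morphism. For (e1), \emph{contract} the two worlds to one reflexive world. For (e2), \emph{absorb} the cluster by sending each of its worlds to a reflexive world of the same colour in the cap. For (e3), \emph{merge} the clusters along an isomorphism.

Conversely, assume (e1)--(e3). Suppose that $U$ is a minimal upward closed set containing distinct bisimilar worlds $x,y$. Their clusters $Q,P$ are distinct by (e1).

Suppose first that one cluster sees the other, say $y\in\up Q$. By minimality, $\up Q$ is extensional. If $x'\in Q$ is bisimilar to $y'\in\up Q$, then each world of $\up Q$ is bisimilar, and hence equal, to a successor of $y'$. So $y'$ is a reflexive world whose cluster is the cap of $Q$. Every $x'\in Q$ has such a partner, since it is $x$ or a successor of $x$. This contradicts (e2).

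Otherwise, $U\setminus Q$ and $U\setminus P$ are upward closed. So any two distinct bisimilar worlds of $U$ lie one in $Q$ and one in $P$. The back and forth conditions at $x,y$ now show that $\up Q=\up P$ and that bisimilarity is a bijection between $Q$ and $P$. The partner of a reflexive world sees a world bisimilar to itself, and so is reflexive. This contradicts (e3).
\end{proof}

Let $K$ be a finite rooted $\sigma$-model on a frame for $L$. The \emph{shape} of a cluster is its isomorphism type as a $\sigma$-model. A \emph{family} is a maximal set of clusters $Q$ with the same $\up Q$, and a \emph{bundle} is a maximal set of clusters of the same shape within a family.

\begin{defi}[capacity]
Let $T$ be a bundle. If its clusters have a cap, fix a colouring of the cap satisfying (e1). The \emph{capacity} $\kappa(T)$ is the number, up to isomorphism, of colourings of a cluster in $T$ that satisfy (e1) and (e2). Put
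\[
b_T=\binom{\kappa(T)}{|T|},\qquad b(K)=\prod_Tb_T.
\]
\end{defi}

We only use this definition when each $\sigma$-colour occurs at most $M$ times in each cluster, so that the required colouring of the cap exists. Its choice is immaterial: any two differ by permutations of $[M]$, one for each $\sigma$-colour. Let $w(K)$ be the number of atoms with shadow $K$.

\begin{lem}\label{lem:weight}
$K$ is a shadow iff $|T|\le\kappa(T)$ for all bundles $T$. In this case, $w(K)\ge b(K)$.
\end{lem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:ext}. For the converse, fix in advance, for each bundle $T$ and each set of $|T|$ isomorphism types of colourings of its shape, one colouring of $T$ using these types. Now colour the bundles in order of increasing $|\up Q|$, choosing at each $T$ any $|T|$ of the $\kappa(T)$ available types. This gives $b(K)$ extensional models.

Let $f$ be an isomorphism between two of them. We show, along the same order, that the choices agree and $f$ is the identity. If $f$ fixes $\up Q$ pointwise for $Q\in T$, then it permutes the clusters in $T$. So the same set of types was chosen at $T$, and the two colourings agree there. By (e3) and (e1), $f$ fixes these clusters pointwise.
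\end{proof}

\subsection{The Parent of a Shadow}

Put $k=2N+2$, and let $M$ be large in terms of $n$. A cluster is \emph{small} if it has at most $k$ worlds. A family is \emph{tidy} if its clusters are small and have distinct shapes. A bundle is \emph{free} if it consists of at most three small clusters and their cap, if any, is small. Colouring such a cluster $Q$ with distinct $\rho$-colours not used on the cap shows that $\kappa(T)\ge\binom{M-k}{|Q|}$. Hence
\begin{equation}\label{eq:free}
b_T\ \ge\ \kappa(T)\ \ge\ M-k\ >\ |T|\qquad\text{for every free bundle }T.
\end{equation}

Fix a cell $C$. All its shadows have the same extensional quotient $K_0$ as $\sigma$-models. For each shadow $K\ne K_0$, we choose a proper p-morphic image, its \emph{parent}, as follows. If $K$ has an untidy family, pick one, $F$, whose set $\up Q$ is maximal under inclusion. Every cluster that sees a member of $F$ then lies in a tidy family.
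\begin{enumerate}[label=(r\arabic*)]
\item If $F$ contains two small clusters of the same shape, merge them.
\item Otherwise, $F$ contains a cluster with more than $k$ worlds. Contract pairs of worlds of equal $\sigma$-colour in it until exactly $k$ worlds remain.
\item If all families of $K$ are tidy, then the $\sigma$-model $K$ violates (e1) or (e2). Perform one contraction or one absorption.
\end{enumerate}
The parent is based on a frame for $L$ and satisfies the same $\sigma$-formulas as $K$.

\begin{lem}\label{lem:parent}
The parent of a shadow is a shadow. Each shadow $K'$ is the parent of $O(w(K')/M)$ shadows, where the implicit constant depends only on $n$.
\end{lem}

\begin{proof}
For each rule, we check the condition of Lemma~\ref{lem:weight} for the parent $K'$, and then count the shadows $K$ that can lead to a given $K'$. Write $b=b(K')$. Call a bundle $T$ of $K'$ \emph{unsaturated} if $|T|<\kappa(T)$, and let $g$ be the number of these bundles. Each of them satisfies $b_T\ge\kappa(T)>|T|$, and so $b_T\ge2$. We also use $g2^{1-g}\le1$.

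\smallskip\noindent\emph{Rule \textup{(r1)}.}
Let $Q$ be the merged cluster and $T$ its bundle. This bundle has lost a member, so it is unsaturated. A family of clusters that see $Q$ is the union of at most three tidy families of $K$, according to whether they saw the first merged cluster, the second, or both. Its cap, if any, equals or sees $Q$, and so is small. Hence all bundles that see $Q$ are free. There is at least one of them, as the root sees $Q$. The remaining bundles and their caps are unchanged. Thus $K'$ is a shadow.

We recover $K$ from $K'$ by choosing $Q$ and one of three options for each cluster that sees $Q$. Fix $T$, and let $f\ge1$ be the number of free bundles other than $T$. There are at most $|T|\,3^{3f}\le b_T\,27^f$ choices with $Q\in T$. By~\eqref{eq:free}, $b\ge b_T(M-k)^f2^{g-1-f}$, and so
\[
b_T\,27^f\ \le\ 2^{1-g}\Bigl(\frac{54}{M-k}\Bigr)^{f}b\ \le\ 2^{1-g}\,\frac{54\,b}{M-k}.
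\]
Summing over at most $g$ bundles $T$ gives $O(b/M)$.

\smallskip\noindent\emph{Rule \textup{(r2)}.}
Let $Q$ be the contracted cluster and $T$ its new bundle. As (r1) did not apply, $|T|\le2$. The old bundle had positive capacity. So there is a colour $(s,r)$, with $s$ occurring in $Q$, that is not the colour of a reflexive world of the cap (if there is a cap). Give $(s,r)$ to one world of $Q$, and distinct $\rho$-colours from $[M]\setminus\{r\}$ to the others. This shows that
\[
b_T\ \ge\ \kappa(T)\ \ge\ \binom{M-1}{2N+1}\ >\ |T|.
\]
The bundles with cap $Q$ are free. All other bundles keep their capacity and do not grow. Thus $K'$ is a shadow.

We recover $K$ by choosing $Q\in T$, the former numbers of reflexive and of irreflexive worlds of each $\sigma$-colour in $Q$, and whether the root was reflexive. For fixed $T$, there are at most $4(M+1)^{2N}=O(b_T/M)$ choices. Since $b_T\le2^{1-g}b$, summing over $T$ again gives $O(b/M)$.

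\smallskip\noindent\emph{Rule \textup{(r3)}.}
A contraction changes the shape of one cluster. An absorption deletes one cluster, and each new family comes from at most two old ones. In both cases, all clusters of $K'$ are small and all bundles have at most two members. So all bundles are free, $K'$ is a shadow with at most $2g$ clusters, and $b\ge(M-k)^g$.

We recover $K$ from a cluster of $K'$ (the contracted one or the cap), a small shape with the position of the root if it lay there, and, for an absorption, the set of clusters that saw the absorbed one. This leaves $O(g4^g)=O(8^g)$ choices, and $8^g\le8b/(M-k)$.

\smallskip
Since $b\le w(K')$, the three estimates prove the lemma.
\end{proof}

\subsection{Asymptotics for $n$ fixed and $m\to\infty$}

\begin{thm}\label{thm:wk4}
For every $n\ge0$, there is a constant $c_n$ such that every locally tabular quasi-normal logic containing $\wK$ satisfies
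\[
1-\DCraig_{n,m}\ \le\ c_n\,2^{-2^m}\qquad\text{for all }m.
\]
\end{thm}

\begin{proof}
By enlarging $c_n$, we may assume that $M$ is large in terms of $n$. Partition a cell $C$ according to shadows, and draw an edge from the block of each parent to the block of its child. Taking parents repeatedly leads from any shadow $K$ to $K_0$ through p-morphic images of $K$. So (b1) holds by~\eqref{eq:shadow}, with the block $B_0$ of $K_0$ as initial block. By Lemma~\ref{lem:parent}, $\deg B\le a|B|/M$ for some $a$ depending only on $n$, which gives (b2).

Let $K_0$ have $h$ worlds. As it is extensional, its $M^h$ colourings are extensional and pairwise non-isomorphic. Thus $|B_0|=M^h$, and Lemma~\ref{lem:explore} yields
\[
1-\DCraig_C\ \le\ \varepsilon^{M^{h-1}},\qquad\text{where }\varepsilon=3^a2^{-M}.
\]
The model $K_0$ determines $C$, so at most $N^h2^{h^2}\le(2N)^{h^2}$ cells have a given $h$. Also, $M^{h-1}\ge h^2$ for $M\ge4$. Once $2N\varepsilon\le\frac12$, we obtain from~\eqref{eq:cells}
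\[
1-\DCraig_{n,m}\ \le\ \sum_{h\ge1}(2N\varepsilon)^{h^2}\ \le\ 4N3^a\,2^{-M}.\qedhere
\]
\end{proof}

The bound is optimal up to the constant: by~\cite[Section~9]{KKW}, $\Diff$ has a cell $C$ with $1-\DCraig_C=(1+o(1))2^{-M}$.

\section{Case Study: Linear Frames}

A frame is \emph{linear} if it is transitive and, of any two distinct worlds, one sees the other. In this section, $L$ is determined by a class of finite pointed linear frames. Examples are $\mathsf{K4.3}$, $\mathsf{GL.3}$ and, by Bull's theorem, all normal extensions of $\mathsf{S4.3}$; see~\cite{CZ}. Such logics need not be locally tabular.

Fix $n$, a depth $d\ge2$ and a cell $C$. By \emph{polynomial} we mean bounded by a polynomial in $M$. The successor sets in a linear frame are nested. Hence a linear model with $h$ colours realises at most $\lambda_j(h)$ distinct $j$-types, where
\[
\lambda_0(h)=h,\qquad\lambda_{j+1}(h)=h\,(\lambda_j(h)+1).
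\]
In particular, only polynomially many types are nested in an atom. The group $\Sym(M)$ acts on types by permuting $\rho$-colours, and its orbits on $C$ will be our blocks. The $M$ atoms realised by constant colourings form one orbit $B_0$.

\begin{lem}\label{lem:orbits}
For every $e$, the number of orbits of size at most $M^e$ in $C$ is bounded in terms of $n$, $d$ and $e$.
\end{lem}

\begin{proof}
We use the following consequence of~\cite[Theorem~5.2B]{DM}. For every $e'$ there is an $r$ such that, for large $M$, each subgroup of $\Sym(M)$ of index at most $M^{e'}$ contains all even permutations that fix some $r$-element set pointwise.

Let the orbit of $\mathcal M$ have size at most $M^e$. The types nested in members of this orbit form an invariant set of polynomial size. So, for some $r$ depending only on $n,d,e$, the atom $\mathcal M$ is \emph{good}: it and every type nested in it has a stabiliser of the kind just described.

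We show by induction on $j$ that the good $j$-types fall into boundedly many orbits. For $j=0$ there are $N$ orbits. Let $H$ be the group of even permutations fixing $1,\dots,r$. The $H$-orbit of a coset $\pi H$ is determined by the sign of $\pi$ and the $H$-orbit of $(\pi(1),\dots,\pi(r))$. Hence, for large $M$, each orbit of good $j$-types splits into at most $2(r+1)^r$ orbits of $H$. Every orbit of good $(j+1)$-types has a member fixed by $H$. Its $\rho$-colour is at most $r$, and its second component is a union of $H$-orbits of good $j$-types. This leaves boundedly many possibilities.
\end{proof}

\begin{lem}\label{lem:steps}
There is a $\Sym(M)$-invariant relation $\to$ on $C$, of polynomial out-degree, such that every $\mathcal M\in C$ is reached from $B_0$ by a $\to$-path whose atoms are all realised by colourings of one pointed $\sigma$-model on a frame for $L$.
\end{lem}

\begin{proof}
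Let a colouring $c$ realise $\mathcal M$ in a finite linear model for $L$ with root $w$. A \emph{stage} consists of an upward closed set $U$ and a colouring with constant value $c(w)$ outside $U$. If $w$ is irreflexive, we require $w\notin U$. The \emph{trace} of a stage is the set of $(d-1)$-types realised in $U$, and its \emph{atom} is the $d$-type of $w$.

A world outside $U$ sees all of $U$. By induction on $j\le d$, its $j$-type is determined by the trace and by its $j$-type in the submodel outside $U$, which has a single $\rho$-colour. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item A trace leaves $O(M)$ possibilities for the atom. (If $w\in U$, then the atom consists of a colour and the trace.)
\item An atom leaves polynomially many possibilities for the trace, which arises from its second component by deleting at most $\lambda_{d-1}(N)$ elements.
\end{enumerate}
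Starting from $U=\emptyset$, we add the clusters to $U$ from the top down and restore $c$ on them, until we reach the colouring $c$. We arrange that each trace leaves polynomially many possibilities for the next. If the next cluster is an irreflexive world, then its colour and the old trace determine the new trace.

Suppose that the next cluster $Q$ is reflexive, and let $\Gamma$ be its set of colours under $c$. Write $\Theta_j$ for the set of $j$-types realised in $U$. Let $\ell$ be least such that, under $c$, some $x\in Q$ has an $\ell$-type outside $\Theta_\ell$. If there is none, put $\ell=\infty$ and take any $x\in Q$. Choose
\[
\Gamma_1\subset\Gamma_2\subset\dots\subset\Gamma,
\]
adding one colour at a time, where $\Gamma_1$ contains the colour of $x$ and exactly one colour for each $\sigma$-colour in $Q$. Add $Q$ to $U$ and colour it successively with these sets. The first of the new traces is determined by $\Theta_{d-1}$ and $\Gamma_1$, which leaves at most $(M+1)^N$ possibilities.

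By induction on $1\le j\le\ell$, a world of $Q$ with colour $\gamma$ has $j$-type $(\gamma,\Theta_{j-1})$ in all these stages, just as under $c$. If $\ell\ge d-1$, then passing from $\Gamma_i$ to $\Gamma_{i+1}$ adds to the trace at most one pair $(\gamma,\Theta_{d-2})$, whose second component already occurs in it. If $\ell\le d-2$, then the worlds of $Q$ see a $(d-2)$-type outside $\Theta_{d-2}$. Their types are therefore exactly the members of the trace with the largest second component. So the trace determines $\Theta_{d-1}$ and $\Gamma_i$ and, together with the added colour, the next trace. In both cases there are polynomially many possibilities.

Put $\mathcal N_1\to\mathcal N_2$ if these are the atoms of consecutive stages in some run of this construction. The relation is invariant, and its out-degree is polynomial by (i) and (ii).
\end{proof}

\begin{thm}\label{thm:linear}
Let $L$ be determined by a class of finite pointed linear frames. Then $1-\DCraig^d_{n,m}=O(2^{-2^m})$ for all fixed $n$ and $d$.
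\end{thm}

\begin{proof}
By Theorem~\ref{thm:one}, we may assume $d\ge2$. Draw an edge from an orbit $B$ to an orbit $B'$ if $\mathcal N_1\to\mathcal N_2$ for some $\mathcal N_1\in B$ and $\mathcal N_2\in B'$. A $\sigma$-model that realises an atom realises its whole orbit, so Lemma~\ref{lem:steps} gives (b1).

Let $M^e$ bound the out-degree of $\to$. By invariance, $\deg B\le M^e$, which gives (b2) if $|B|\ge2M^e$. Suppose that $|B|<2M^e$. Every atom in an out-neighbour $B'$ of $B$ is a successor of an atom in $B$, so $|B'|\le2M^{2e}$. By Lemma~\ref{lem:orbits}, $\deg B=O(1)$. Since every orbit has at least $M$ elements, (b2) holds for large $M$ in this case too. In particular, $\deg B_0=O(1)$ and $|B_0|=M$. It remains to apply Lemma~\ref{lem:explore} and~\eqref{eq:cells}.
\end{proof}

\section{Density after Existential Quantification in $\Grz_{[3]}$}

Let $L=\Grz_{[3]}$, the logic of finite partial orders with no chain of four worlds. We now identify $D_1$ and $D_2$ if $\exists\vec\rho.\Phi(D_1)$ and $\exists\vec\rho.\Phi(D_2)$ are equivalent over all rooted Kripke frames for $L$. The resulting densities carry a superscript $\Pi$. By~\cite[Section~7]{KKW}, $\DCraig^\Pi_{n,m}=\prod_C\DCraig^\Pi_C$, and a cell with $u$ equivalence classes has exactly $2u-1$ pairs with an interpolant, namely the trivial ones.

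We need the following case of the FKG inequality~\cite{FKG}: under the uniform distribution on a finite distributive lattice, decreasing real functions $f,g$ satisfy $\mathbb E(fg)\ge\mathbb E(f)\,\mathbb E(g)$. For a subset $S$ of a finite poset $P$, let $p(P,S)$ be the proportion of up-sets of $P$ that are disjoint from $S$.

\begin{lem}\label{lem:fkg}
If $E$ is a down-set of $P$ and $S\subseteq E$, then $p(P,S)\ge p(E,S)$.
\end{lem}

\begin{proof}
For an up-set $V$ of $E$, let $f(V)$ count the up-sets $U$ of $P$ with $U\cap E=V$. These correspond to the up-sets of $P\setminus E$ that contain all its elements above a member of $V$. So $f$ is decreasing, and so is the indicator $g$ of the condition $V\cap S=\emptyset$. Hence $p(P,S)=\mathbb E(fg)/\mathbb E(f)\ge\mathbb E(g)=p(E,S)$.
\end{proof}

\begin{thm}\label{thm:grz}
For $\Grz_{[3]}$ and every $n\ge1$,
\[
\limsup_{m\to\infty}\DCraig^\Pi_{n,m}\ \le\ (2/3)^{2^n(2^n-1)}.
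\]
\end{thm}

\begin{proof}
For distinct $\sigma$-colours $s_0,s_1$, let $C$ be the cell of the two-element chain with root $s_0$ and top $s_1$. There are $N(N-1)$ such cells, so it suffices to show $\DCraig_C^\Pi\le2/3+o(1)$.

Let $P$ be the set of shadows in $C$, ordered by $\preceq$. By~\eqref{eq:shadow}, the class of $\exists\vec\rho.\Phi(D)$ is determined by the up-set of $P$ generated by the shadows of the atoms in $D$. Distinct up-sets give distinct classes, as we see by evaluating in the shadows themselves. So the number $u$ of classes is the number of up-sets of $P$.

We split $P$ into three parts, as in~\cite[Section~8]{KKW}. Let $S$ consist of the shadows of depth $2$, let $A$ consist of those with a non-root world of colour $s_0$, and let $B$ be the rest. No member of $A$ has a common p-morphic preimage with a member of $B$ on a frame for $L$. Indeed, such a preimage would have a non-root world of colour $s_0$. That world would be mapped to the root of the member of $B$, and so would start a chain of three worlds.

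Since $S$ is a down-set, it follows that $A$ and $B$ are up-sets. Let them contain $u_A$ and $u_B$ up-sets, respectively. Then exactly $u_Au_B$ up-sets of $P$ are disjoint from $S$, and there are at least $2(u_A-1)(u_B-1)$ non-trivial inconsistent pairs. Both $u_A$ and $u_B$ tend to infinity: consider the shadows with a root, one middle world of colour $s_0$ or $s_1$, and up to $M$ maximal worlds above it.

For $1\le i\le M$ and $0\le j\le M$, let $K_{i,j}$ have a root, $j$ incomparable middle worlds of colour $s_0$, and $i$ maximal worlds of colour $s_1$ above all of them. By Lemma~\ref{lem:ext}, these models are shadows. The p-morphic images of $K_{i,j}$ are exactly the $K_{i',j'}$ with $i'\le i$ and $j'\le j$. So the $K_{i,j}$ form a down-set $E$ of $P$ isomorphic to the $M\times(M+1)$ grid, and $S=\{K_{i,0}\mid1\le i\le M\}$. Counting lattice paths and applying Lemma~\ref{lem:fkg}, we get
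\[
\frac{u_Au_B}{u}\ \ge\ p(E,S)\ =\ \binom{2M}{M}\Big/\binom{2M+1}{M}\ >\ \frac12.
\]
Therefore
\[
\DCraig^\Pi_C\ \le\ \frac{2u-1}{2u-1+2(u_A-1)(u_B-1)}\ \le\ \frac23+o(1).\qedhere
\]
\end{proof}

\section{Conclusion}

The density of Craig interpolants, unlike that of uniform interpolants, need not tend to $1$ as non-shared variables are added. It does so at depth one, for locally tabular logics above $\wK$, and for logics of finite linear frames. Our methods leave the following questions open.
\begin{enumerate}
\item Does $\DCraig^d_{n,m}\to1$ hold at every depth for every logic containing $\wK$? This is not settled here even for $\wK$ itself. Products of modal logics, also mentioned in~\cite{KKW}, remain to be examined.
\item Is there a finitely axiomatisable logic whose density tends to $0$?
\item What is the exact asymptotic value of $\DCraig^\Pi_{n,m}$ for $\Grz_{[3]}$? Does this density stay bounded away from $1$ for $\Grz_{[\Delta]}$ with $\Delta\ge4$?
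\end{enumerate}

\end{document}
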